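\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Singularity Analysis of Equations with a Left Painlev\'e Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halder, Paliathanasis and Leach conjectured that a Left Painlev\'e Series exists only when every term of the equation is dominant. We determine when this holds for polynomial equations of any order $n$. Our main result is that, if the movable singularities are poles and all resonances of a balance have negative real part, then those resonances are $-1,\ldots,-n$, and the dominant equation is $SL(2)$-invariant with only rational solutions. An exact criterion for a Left Series with $n$ arbitrary constants follows. For such series it proves the conjecture when the equation is autonomous. Without the hypothesis on the singularities the autonomous statement is true for $n\le3$ and false for every $n\ge4$.
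\end{abstract}

\section{Introduction}

The general solution of the Painlev\'e--Ince Equation,
\begin{equation}
y''+3yy'+y^3=0, \label{PI}
\end{equation}
is $y=w'/w$ with $w(x)$ a quadratic polynomial. Expansion about a zero of $w$ gives a Right Painlev\'e Series. Expansion outside a circle containing both zeros gives a Left Painlev\'e Series, in descending powers, with leading coefficient $2$ and resonances $-1$ and $-2$. This reading of negative resonances was developed by Lemmer and Leach \cite{LL} and Feix \textit{et al} \cite{Feix}.

Halder \textit{et al} \cite{HPL} found that a variant of (\ref{PI}) arising from the beam equation loses the Left Series. They conjectured that nondominant terms always have this effect. Conte \cite[\S5.4.2]{Conte} had earlier remarked that the method of descending series is confined to scale-invariant equations with constant coefficients. Leach \textit{et al} \cite{LCF}, however, had reported a Left Series for a particular solution in a case of subdominant behaviour.

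The general restrictions known for negative resonances are of another kind. They must be distinct integers, and the perturbative test of Conte, Fordy and Pickering \cite{CFP} extracts from them an infinite sequence of conditions. Sobolevsky \cite{Sob} proved that, for $n>3$ and dominant terms of degree above two, the Painlev\'e Property forces a negative resonance other than $-1$. Their connection with rational solutions has been studied for particular equations \cite{ZCM}, and classifications exist in low orders \cite{Chazy,Cos}.

Our purpose is to determine, in every order, the resonances of a balance which has only negative ones (Theorem~\ref{T1}) and the nondominant terms which its Left Series tolerates (Theorem~\ref{T2}). This proves the conjecture for autonomous equations whose movable singularities are poles and for series with the full number of constants. We show that none of these three hypotheses can be omitted. Finally we list all the dominant equations of Theorem~\ref{T1} which are at most quadratic in $w$.

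\section{The equations and their singularity analysis}

\subsection{Leading-order behaviour}

For a pole of integer order $p\ge1$ give $y^{(k)}$ the weight $p+k$. We consider equations of order $n\ge2$, polynomial in $y$ and its derivatives,
\begin{equation}
E[y]\equiv E_0[y]+H[y]=0. \label{E}
\end{equation}
The dominant part, $E_0=y^{(n)}+\cdots$, has constant coefficients and terms of weight $n+p$. The nondominant part, $H$, has coefficients rational in $x$ and terms of smaller weight. We say that (\ref{E}) has the \emph{Strong Painlev\'e Property} if its movable singularities are poles, that is, every local solution continues meromorphically throughout any disc in which the coefficients are holomorphic.

Following the ARS algorithm \cite{ARS}, define $P$ and $R$ by
\[
E_0[\alpha x^{-p}+\eta x^{r-p}]=P(\alpha)x^{-n-p}+\eta R(r,\alpha)x^{r-n-p}+O(\eta^2).
\]
The \emph{resonances} at a root $\alpha$ of $P$ are the $n$ zeros of $R(\cdot,\alpha)$. A nonzero root is a \emph{balance}. We call it \emph{negative} if all its resonances have negative real part.

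Since $\partial E_0/\partial y^{(n-1)}$ has weight one, it equals $\mu y$ for a constant $\mu$, which vanishes unless $p=1$. The coefficient of $r^{n-1}$ in $R$ gives the familiar sum of the resonances,
\begin{equation}
\sum r=np+\tfrac12n(n-1)-\mu\alpha. \label{sum}
\end{equation}
A negative balance therefore requires $p=1$ and $\mu\neq0$. Henceforth $p=1$.

A series in descending powers of $x-x_0$ can be rearranged in powers of $x$. A Left Painlev\'e Series at the balance $a$ is thus a formal solution
\begin{equation}
y=\frac ax+\sum_{j\ge1}\frac{c_j}{x^{j+1}}. \label{L}
\end{equation}
We call it \emph{complete} if the resonances are distinct negative integers $-s_1,\ldots,-s_n$, the coefficients $c_{s_1},\ldots,c_{s_n}$ are arbitrary, and every other coefficient is a polynomial in the arbitrary ones before it. The Left Series of (\ref{PI}) is complete.

\subsection{Resonances}

\begin{theorem}\label{T1}
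Let (\ref{E}) have the Strong Painlev\'e Property and a negative balance $a$. Then the resonances at $a$ are $-1,-2,\ldots,-n$. After $y$ is multiplied by a suitable constant, $a$ is a positive integer $N$, $\mu$ is an integer,
\begin{equation}
\mu N=n(n+1), \label{muN}
\end{equation}
and every solution of $E_0=0$ is $w'/w$ with $w$ a polynomial of degree at most $N$.
\end{theorem}

We use two classical results. The first is Kronecker's theorem \cite{Gant}: a power series with coefficients $\gamma_k$ is rational if and only if the Hankel matrix $(\gamma_{j+k})$ has finite rank.

The second concerns an action of $q\in\C^*$ with isolated fixed points on a smooth projective variety. If $q^r$ runs through the eigenvalues on the tangent space at a fixed point, then
\begin{equation}
\sum_{\text{fixed points}}\ \prod_r\frac{1-\lambda q^r}{1-q^r}
\quad\text{is independent of }q. \label{AB}
\end{equation}
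This is the holomorphic Lefschetz formula for differential forms \cite{AB,Kos}. Differentiate at $\lambda=1$, expand about $q=0$ and take the coefficient of $q$. It follows that the exponents $r=1$ and $r=-1$ occur equally often over all the fixed points, a pairing known from Hattori \cite{Hat}.

\begin{proof}[Proof of Theorem~\ref{T1}]
\textit{Step 1. The solutions of $E_0=0$ near $a/x$ are rational.}
Let $x_*$ be a regular point of the coefficients. As in Painlev\'e's $\alpha$-method put $Y(\xi)=\epsilon y(x_*+\epsilon\xi)$. The equation for $Y$ is holomorphic in $(\xi,\epsilon)$ for $|\xi|<2$ and small $\epsilon$, and it is $E_0[Y]=0$ at $\epsilon=0$.

Let $u\in\C^n$ be the initial data at $\xi=1$ and $u_*$ those of $a/\xi$. For $(u,\epsilon)$ in a small polydisc $\Omega$ about $(u_*,0)$ the solution continues holomorphically once around the unit circle. If $\epsilon\ne0$, it is meromorphic in $|\xi|<2$ and so returns to its initial data. By continuity it also returns when $\epsilon=0$. The moments
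\[
\gamma_k=\oint_{|\xi|=1}\xi^kY\,d\xi,\qquad k\ge0,
\]
are holomorphic on $\Omega$. They give the negative part of the Laurent series of $Y$. Hence $Y$ extends meromorphically inside the circle exactly when $(\gamma_{j+k})$ has finite rank.

The closed analytic sets $\{\text{rank}\le d\}$, $d=0,1,\ldots$, cover the part $\epsilon\neq0$ of $\Omega$. By Baire's theorem one of them has an interior point and is therefore all of $\Omega$. Thus $Y$ is meromorphic in $|\xi|\le1$ for $\epsilon=0$ too.

In the variables $z_k=\xi^{k+1}Y^{(k)}$, $0\le k<n$, and $\log\xi$ the equation $E_0=0$ is an autonomous system. It has the equilibrium $u_*$, whose eigenvalues are the resonances at $a$. This equilibrium is asymptotically stable. For $u$ close to $u_*$ the values of $z$ on the whole circle are close to $u_*$. The solution then continues along every outward ray, and $\xi Y\to a$ uniformly. So $Y$ is meromorphic on the Riemann sphere, and hence rational.

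\smallskip
\textit{Step 2. They are logarithmic derivatives of polynomials.}
The equation $E_0=0$ is autonomous. Let $y(x;u)$ now be its solution with data $u=(u_0,\ldots,u_{n-1})$ at $x=0$. The Taylor coefficients are polynomials in $u$, and by Step 1 their Hankel matrix has finite rank at each point of an open set. By Baire's theorem all its minors of some order vanish identically. Kronecker's theorem over $\C(u)$ shows that $y$ is rational in $(x,u)$. For generic $u$ we have $y\sim a/x$ at infinity.

The Jacobian $J=\det\partial(y,\ldots,y^{(n-1)})/\partial u$ is also rational, and Liouville's formula gives $J'/J=-\mu y$. Write $J=\prod w_m^m$ over the nonzero integers $m$, with $w_m\in\C(u)[x]$ squarefree, pairwise coprime and equal to $1$ at $x=0$. Choose a nonconstant factor $w=w_m$. For generic $u$ its zeros $x_j$ are precisely the poles of $y$ with residue $-m/\mu$. Consider the rational function
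\[
\sigma(u)=w'(0;u)=-\sum_j 1/x_j .
\]
For bounded $u$ Cauchy's existence theorem keeps the poles away from $0$. So $\sigma$ is locally bounded and therefore a polynomial.

The symmetry $y(x)\mapsto qy(qx)$ preserves residues, multiplies $u_k$ by $q^{k+1}$ and multiplies $\sigma$ by $q$. Hence $\sigma=\beta u_0$ for a constant $\beta$. Moving the initial point gives $w'/w=\beta y$ identically, and so $\beta\ne0$.

Take $\beta y$ as the new $y$, which does not alter the resonances. Then $y=w'/w$ and $a=\deg w=:N$. Also $J=w^{-\mu}$, so that $\mu$ is an integer. The Taylor coefficients of $w=\exp\int_0^xy\,dx$ are polynomials in $u$. Those beyond $x^N$ vanish for generic $u$ and hence for all $u$.

\smallskip
\textit{Step 3. The polynomials form a smooth projective variety.}
In the projective space $\PP^N$ of polynomials of degree at most $N$ let
\[
X=\{[w]:E_0[w'/w]=0\}.
\]
Clearing denominators shows that $X$ is closed. By Step 2 the initial data of $w'/w$ at $x_0$ give an isomorphism from the open part $w(x_0)\ne0$ of $X$ onto $\C^n$. These parts cover $X$, so $X$ is smooth of dimension $n$.

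The group $\C^*$ acts by $w(x)\mapsto w(qx)$. Its fixed points are the monomials $x^\alpha$ in $X$, and each satisfies $P(\alpha)=0$. Suppose that there were at most $n$ of them. Setting their coefficients to zero would cut out a nonempty closed invariant subset of $X$. The limit $q\to0$ would give a fixed point in that subset, which is impossible. Since $\deg P\le n+1$ and
\begin{equation}
P(\alpha)=(-1)^nn!\,\alpha+O(\alpha^2), \label{P}
\end{equation}
there are exactly $n+1$ fixed points, and their exponents are all the roots of $P$. These include $0$ and $N$.

The tangent space at $x^\alpha$ is invariant. It is therefore spanned by $n$ distinct monomials $x^{\alpha+r}$, with $r\ne0$ and $0\le\alpha+r\le N$, on which the eigenvalues are $q^r$. Each gives the variation $rx^{r-1}$ of $y$. These $n$ integers $r$ are thus the resonances at $\alpha$.

\smallskip
\textit{Step 4. The resonance $+1$.}
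By translation invariance $-1$ is a resonance at every root except $\alpha=0$, so it occurs $n$ times. By (\ref{AB}) the resonance $+1$ also occurs $n$ times. It occurs at most once at each root and cannot occur at $\alpha=N$. Hence $R(1,\alpha)$ vanishes at the other $n$ roots of $P$.

Now $R(1,\alpha)x^{-n}$ is the value of $\partial E_0/\partial y$ at $y=\alpha/x$. Its term of highest degree in $\alpha$ comes from the term in $y^{n+1}$, and its linear term comes from $\mu yy^{(n-1)}$. Consequently
\[
(\alpha-N)R(1,\alpha)=(n+1)P(\alpha),\qquad
R(1,\alpha)=(-1)^{n-1}(n-1)!\,\mu\alpha+O(\alpha^2).
\]
Comparison of the coefficients of $\alpha$, using (\ref{P}), gives (\ref{muN}). By (\ref{sum}) the resonances at $N$ are $n$ distinct negative integers with sum $-n(n+1)/2$. They must be $-1,\ldots,-n$.
\end{proof}

The variety $X$ carries a translation flow with a single fixed point together with a scaling. Varieties of this type were studied by Akyildiz and Carrell \cite{AC}.

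\subsection{Consistency}

For a balance $a$ put
\[
Q_1=y-\frac ax,\qquad Q_2=y'+\frac{y^2}a,\qquad
Q_{j+1}=Q_j'+\frac{2j}a\,yQ_j\quad(j\ge2).
\]
For $j\geq2$ these are the classical covariants associated with the Chazy Equation (see \cite{CO}), and $Q_j$ has weight $j$. Each $Q_j$ is $y^{(j-1)}$ plus terms of lower order. Hence $E$ has a unique expression
\[
E=Q_{n+1}+\sum_{|\nu|\le n+1}\psi_\nu(x)\,Q_1^{\nu_1}\cdots Q_n^{\nu_n},
\qquad|\nu|=\sum_j j\nu_j,
\]
with rational $\psi_\nu$. The condition which governs consistency is
\begin{equation}
\psi_\nu(x)=O\big(x^{-2(n+1-|\nu|)}\big)\quad\text{as }x\to\infty,
\quad\text{for every }\nu. \label{C}
\end{equation}

\begin{lemma}
If (\ref{E}) has formal solutions (\ref{L}) for which $(c_1,\ldots,c_n)$ fills a nonempty open set, then (\ref{C}) holds. Conversely, (\ref{C}) gives a convergent solution (\ref{L}) for all $c_1,\ldots,c_n$, with coefficients polynomial in them. An autonomous $E$ satisfies (\ref{C}) if and only if it is a polynomial in $Q_2,\ldots,Q_{n+1}$ with all terms of weight $n+1$.
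\end{lemma}

\begin{proof}
Make the inversion
\begin{equation}
t=-1/x,\qquad y=a/x+x^{-2}v(t). \label{inv}
\end{equation}
Let $\tilde Q_1=v$ and, for $j\ge2$, let $\tilde Q_j$ be formed from $v(t)$ as $Q_j$ is from $y(x)$. Then $Q_j=x^{-2j}\tilde Q_j$. This is immediate for $j=1,2$, and the induction step is
\[
\Big(\frac d{dx}+\frac{2j}ay\Big)x^{-2j}\tilde Q_j
=x^{-2j-2}\Big(\frac d{dt}+\frac{2j}av\Big)\tilde Q_j .
\]
The equation becomes
\[
\tilde Q_{n+1}+\sum_\nu\chi_\nu(t)\,\tilde Q_1^{\nu_1}\cdots\tilde Q_n^{\nu_n}=0,
\qquad\chi_\nu=x^{2(n+1-|\nu|)}\psi_\nu,
\]
and (\ref{L}) becomes the Taylor series $v=\sum c_j(-t)^{j-1}$. The map from $(c_1,\ldots,c_n)$ to $(\tilde Q_1(0),\ldots,\tilde Q_n(0))$ is a triangular polynomial automorphism.

If some $\chi_\nu$ has a pole at $t=0$, the most singular power of $t$ gives a nontrivial polynomial relation among the $\tilde Q_j(0)$. Such a relation cannot hold on an open set. If no $\chi_\nu$ has a pole there, which is (\ref{C}), Cauchy's theorem supplies the solutions.

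For autonomous $E$ write $E=Q_{n+1}+\sum g_\nu(y)Q_2^{\nu_2}\cdots Q_n^{\nu_n}$, summing over $\nu$ with $\nu_1=0$. Here $g_\nu$ is a polynomial of degree at most $d=n+1-|\nu|$, and $\psi_\nu=g_\nu(a/x)$. A nonzero such function is $O(x^{-2d})$ only if $d=0$. This gives the stated form, which plainly satisfies (\ref{C}).
\end{proof}

\begin{theorem}\label{T2}
Let (\ref{E}) have the Strong Painlev\'e Property and a negative balance $a$.
\begin{enumerate}
\item[(i)] $E_0$ is a polynomial in $Q_2,\ldots,Q_{n+1}$. Thus $E_0=0$ is invariant under the action of $SL(2,\C)$ generated by the translations and (\ref{inv}).
\item[(ii)] A complete Left Painlev\'e Series at $a$ exists if and only if (\ref{C}) holds. It then converges for large $|x|$.
\item[(iii)] If (\ref{E}) is autonomous, such a series exists if and only if all terms are dominant.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{T1} the tangent space of $X$ at $x^N$ is spanned by $x^{N-1},\ldots,x^{N-n}$. The corresponding coefficients of the monic polynomial $w$ are therefore local coordinates on $X$. In the expansion (\ref{L}) of $w'/w$ the coefficient $c_j$ is the $j$th power sum of the zeros of $w$. By Newton's identities $(c_1,\ldots,c_n)$ fills an open set, and the Lemma applied to $E_0$ gives (i).

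By Theorem~\ref{T1} the arbitrary constants of a complete series are $c_1,\ldots,c_n$. The Lemma applied to $E$ gives (ii). Its last assertion, together with (i), gives (iii).
\end{proof}

The balance of a complete series is negative by definition. Part (iii) therefore proves the conjecture of \cite{HPL} for complete series of autonomous equations with the Strong Painlev\'e Property.

As an illustration take the equation of \cite{HPL}, in which $\kappa$ is a constant of the beam:
\[
y''+3yy'+y^3+\frac7x(y'+y^2)+\Big(\frac\kappa{x^4}+\frac{39}{4x^2}\Big)y+\frac3{2x^3}=0 .
\]
With $\theta=x\,d/dx$ the classical substitution $y=w'/w$ turns it into
\[
(\theta+2)\big[(\theta+\tfrac12)(\theta+\tfrac32)+\kappa x^{-2}\big]w=0 .
\]
It thus has the Strong Painlev\'e Property. Its general solution is given by $w=x^{-1/2}f(1/x)$, where $f''(s)+\kappa f(s)=Cs^{-1/2}$ and $C$ is arbitrary. At $a=2$ we have $\psi_0=35x^{-3}+2\kappa x^{-5}$, whereas (\ref{C}) demands $O(x^{-6})$. The Left Series is lost because the nondominant terms decay too slowly.

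\subsection{The need for each hypothesis}

Write $D=d/dx$. Autonomy cannot be omitted in any order. The equation
\[
(D+y)^ny+x^{-2n-2}=0
\]
is equivalent to $w^{(n+1)}+x^{-2n-2}w=0$ and has the negative balance $a=n$. By Theorem~\ref{T2} it has a complete Left Series despite its nondominant term.

Nor can completeness be omitted. The autonomous equation
\[
(D+y+1)(y''+3yy'+y^3)=0
\]
is equivalent to $w''''+w'''=0$. It has nondominant terms and retains the two-parameter Left Series of (\ref{PI}).

The need for the Painlev\'e Property depends upon the order.

\begin{theorem}\label{T3}
If $n\le3$, an autonomous equation (\ref{E}) with a complete Left Painlev\'e Series has only dominant terms. For every $n\ge4$ the equation
\begin{equation}
(D+3ny)^{n-1}(y'+y^2)+(y'+y^2)^2=0 \label{cx}
\end{equation}
has a complete Left Painlev\'e Series, although its last term is nondominant.
\end{theorem}

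\begin{proof}
Let $A_k$ be the value of $\partial E/\partial y^{(k)}$ on a complete series. The $n$ series $\partial y/\partial c_{s_i}=x^{-1-s_i}+\cdots$ satisfy $\eta^{(n)}+\sum_{k<n}A_k\eta^{(k)}=0$. Regard these as linear equations for the $x^{n-k}A_k$. The leading matrix consists of falling factorials of the distinct numbers $-1-s_i$, so it is invertible. Hence $A_k=O(x^{k-n})$.

By its weight $\partial E_0/\partial y^{(k)}$ obeys the same estimate. Therefore so does $\partial H/\partial y^{(k)}$, which has weight at most $n-k-1$. If $n\le3$ and $k\ge1$, this derivative is a polynomial in $y$ alone of degree less than $n-k$. As $y\sim a/x$, it must vanish. Then $H$ depends on $y$ alone, and the same argument applies to $k=0$. So $H$ is constant, and the term in $x^0$ of the equation gives $H=0$.

In (\ref{cx}) the last term has weight $4<n+1$. There is a balance $a=1$ with
\[
R(r,1)=(r+1)\prod_{s=2n}^{3n-2}(r+s).
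\]
Substitute $y=1/x+\sum_{j\ge2n}c_jx^{-1-j}$. Since $y'+y^2$ vanishes at $y=1/x$, its square contributes no linear terms. The coefficient of $x^{-n-1-j}$ gives
\[
R(-j,1)\,c_j=F_j ,
\]
where each term of $F_j$ is a product of at least two coefficients whose indices have sum $j$ or $j+n-3$. Every index is at least $2n$. Hence each is less than $j$, and $F_j=0$ for $j<3n+3$.

It follows that $c_{2n},\ldots,c_{3n-2}$ are arbitrary and determine the later coefficients polynomially. Replacing $x$ by $x-c_1$ introduces the remaining constant and changes the other coefficients triangularly. The series is complete.
\end{proof}

\subsection{The dominant equations which are quadratic in $w$}

For odd $n$ and $N>n$ the $(n+1)$th transvectant of a binary form of degree $N$ with itself gives the equation
\begin{equation}
\sum_{j=0}^{n+1}b_jw^{(j)}w^{(n+1-j)}=0,\qquad
b_j=(-1)^j\binom{n+1}j\frac{(N-j)!\,(N-n-1+j)!}{N!\,(N-n-1)!}. \label{B}
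\end{equation}

\begin{theorem}\label{T4}
The dominant equations of Theorem~\ref{T1} for which $w^2E_0[w'/w]$ is polynomial in $w$ and its derivatives are exactly the Riccati Hierarchy, $w^{(n+1)}=0$, and the equations (\ref{B}) with $n$ odd and
\[
N=n+1\qquad\text{or}\qquad(n,N)=(3,6),\ (3,12),\ (5,10).
\]
\end{theorem}

\begin{proof}
If $N=n$, then $X=\PP^n$ and the equation is $w^{(n+1)}=0$. Let $N>n$. The inversion (\ref{inv}) is $w(x)=x^N\tilde w(t)$. By Theorem~\ref{T2}(i), $w^2E_0[w'/w]$ is then a nonzero quadratic covariant of order $2N-2n-2$. By the Clebsch--Gordan formula $n+1$ is even, say $n+1=2h$, and the equation is (\ref{B}).

Every term of (\ref{B}) contains a derivative of order at least $h$. The roots of $P$ are therefore $\alpha=0,\ldots,h-1$ and their images $N-\alpha$ under the inversion, which reverses the signs of the resonances. For $\alpha<h$ the linearisation at $x^\alpha$ annihilates $x^e$ whenever $0\le e\le n-\alpha$. This has two consequences.
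\begin{itemize}
\item $-2$ is a resonance at every root other than $0$, $1$ and $N-h+1$.
\item The resonances at $1$ are $-1,1,\ldots,n-2$ and, by (\ref{sum}), $M=2n-\mu$.
\end{itemize}

Suppose that $N>n+1$, so that $\mu<n$ and $M>n$. The component through $[x]$ of the set fixed by a primitive $M$th root of unity is a smooth invariant curve. It contains a second fixed point $x^\alpha$, with $\alpha>1$ and $\alpha\equiv1\pmod M$. The eigenvalues of the root of unity on the tangent spaces of $X$ are constant along this curve. The resonances at $\alpha$ are thus congruent to $-1,0,\ldots,n-2$ modulo $M$ and do not include $-2$. Hence $\alpha=N-h+1$.

Now $M$ divides $N-h=hM/\mu$. So $l=h/\mu$ is an integer and $N=2nl$. For $n=3$ this gives $N=6$ or $12$.

For $n\ge5$ the linearisation at $x^2$, applied to $x^{z+n-1}$, has the factor $z(z-1)+2b_1z+2b_2$. Its roots are integers, and so
\[
2b_2=\mu(N-n)(N-n+1)/(N-1)
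\]
is an integer. Thus $N-1$ divides $\mu(n-1)(n-2)$. Multiply by $4l^2$ and use $2nl\equiv1\pmod{N-1}$ and $2l\mu=n+1$. We find that $2nl-1$ divides $3n+1-\mu-4l$. Since $5\le\mu+4l\le1+4h=2n+3$, the latter number lies strictly between $0$ and $4n-2$. Therefore $l=1$ and the number equals $2n-1$. This gives $(n,N)=(5,10)$.

For the converse it suffices to find a family of solutions of (\ref{B}) in $\PP^N$ of dimension at least $n$. Their initial data are then dense, and all solutions are polynomials of degree at most $N$ as in Step 2. The balance $N$ is then negative by Step 3.

For $N=n+1$ the transvectant is an invariant, so (\ref{B}) defines a quadric in $\PP^{n+1}$. For $(3,6)$ and $(3,12)$ take the three-dimensional orbits of the octahedral and icosahedral forms, whose fourth transvectants vanish \cite{Klein}. These are known cases of Chazy's Class XII \cite{Chazy}, and $X$ is a threefold of Mukai and Umemura \cite{MU}.

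For $(5,10)$ we use the spinor variety $\mathbb S\subset\PP^{15}$ \cite{Kuz}. It is smooth, of dimension $10$ and degree $12$, and the hyperplane class generates its Picard group. It is cut out by ten quadrics which span the vector representation of $\mathrm{Spin}(10)$. Let $S^d$ denote the binary forms of degree $d$. Under the principal $SL(2)$ the vector representation is $S^8\oplus S^0$. The half-spin representation has weights $\pm4\pm3\pm2\pm1$ and is $S^{10}\oplus S^4$.

On $S^{10}$ the quadrics of type $S^8$ restrict to a multiple of the sixth transvectant. This multiple is nonzero, for otherwise $\mathbb S$ would contain a divisor of degree at most two. Hence $\mathbb S\cap\PP(S^{10})$, which has dimension at least five, consists of solutions of (\ref{B}).
\end{proof}

Explicitly, the last case is
\[
12ww^{(6)}-36w'w^{(5)}+60w''w^{(4)}-35(w''')^2=0,
\]
whose general solution is a polynomial of degree ten.

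\section{Conclusion}

The features which give the Painlev\'e--Ince Equation its Left Series persist in every order. When the movable singularities are poles, a negative balance describes the coalescence of all the poles of a rational solution of the dominant equation. Its resonances are $-1,\ldots,-n$, and a complete Left Series is a Taylor series transported to infinity by (\ref{inv}). Any other set of wholly negative resonances excludes the Strong Painlev\'e Property, without any test of consistency.

Condition (\ref{C}) is the corrected form of the conjecture of \cite{HPL}. In the variables $Q_j$, a term whose weight falls short by $k$ is admissible exactly when its coefficient is $O(x^{-2k})$. An autonomous equation cannot meet this condition unless all its terms are dominant.

Two questions remain. We have not treated single-valued solutions with movable essential singularities or natural boundaries. Nor have we listed the dominant equations of degree higher than two in $w$. For the latter Theorem~\ref{T4} suggests the following, which we have not proved.

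\medskip
\noindent\textbf{Conjecture:} For all sufficiently large $n$ the only dominant equations in Theorem~\ref{T1} are $w^{(n+1)}=0$ and, for odd $n$, equation (\ref{B}) with $N=n+1$.

\end{document}
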